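\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\nn}{\mathbf n}
\newcommand{\muH}{\mu_{\mathrm H}}
\newcommand{\muW}{\mu_{\mathrm W}}
\newcommand{\self}{\mathrm{self}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
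\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{Interaction Energy of Arbitrary Arrays of Dislocation Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the limit of the elastic interaction energy of an array of dislocation loops as their spacing tends to zero. For loops that sit on a lattice and are much smaller than its spacing, Steinke expressed this limit through a weak limit, an H-measure and a Wigner measure. We remove both restrictions. Our formula assumes only an $L^2$-bound and covers disjoint loops of any size, shape and position, with or without a common length scale. Pairs that are closer than the scale of the bound contribute an explicit extra term. We also characterize the attainable limits, prove $\Gamma$-convergence for freely placed loops, and obtain negative interaction energy for every elastic tensor. For $N$ loops at independent random positions, the limit is deterministic precisely when their radius is much larger than $N^{-2/3}$.
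\end{abstract}

\tableofcontents

\section{Introduction}

A dislocation is a line defect of a crystal. In Volterra's description \cite{Vol}, the body is cut along a surface $S$ with normal $\nn$, and the two faces are shifted against each other by the Burgers vector $b$. The dislocation is the curve $\partial S$, and the cut is recorded by the measure $b\otimes\nn\,\mathcal H^2|_S$. The linear elastic energy of several loops is a sum over pairs of loops. The diagonal terms are the self-energies, which are infinite unless the cores are regularized. The other terms form the \emph{interaction energy}. It is finite when the loops are disjoint, and it can have either sign.

Most variational results in three dimensions concern the self-energy. Conti, Garroni and Ortiz \cite{CGO} derived the line-tension energy as a $\Gamma$-limit, and Fortuna and Garroni \cite{FG} homogenized it. In two dimensions, Garroni, Leoni and Ponsiglione \cite{GLP} obtained a limit that retains both contributions. Distant loops in three dimensions interact through a kernel $M$ of degree $-3$, which is integrable neither at zero nor at infinity. The limit of the interaction energy therefore depends both on the shape of the sample and on the finest details of the arrangement. For magnetic dipoles on a lattice, this was analysed by James and M\"uller \cite{JM} and by Firoozye \cite{Fir}.

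Steinke \cite{Ste} carried their analysis over to dislocations. He places loops of size $r\ll\rho$ at the points of a Bravais lattice $\rho\Lambda$. Under an $L^2$-bound, he shows that the interaction energy converges along a subsequence to
\begin{equation}\label{eq:steinke}
\frac12\Big(\int_{\R^3}\overline{\hat\beta}:\Psi\hat\beta\,d\xi+\int_{\Sp}\Psi\cdot d\muH+\int_{\T\setminus\{0\}}\check M\cdot d\muW\Big).
\end{equation}
Here $\beta$ is the weak limit of the slip, and $\T=\R^3/\Lambda^*$ is the dual torus. The H-measure $\muH$ records oscillations longer than $\rho$, and the Wigner measure $\muW$ those of length $\rho$. The symbols $\Psi$ and $\check M$ are built from lattice sums of $M$. The lattice and the condition $r\ll\rho$ together turn the energy into a discrete convolution. In \cite{Ste} it is suggested that the lattice might be dispensed with, whereas $r\ll\rho$ is regarded as indispensable.

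Our main result, Theorem~\ref{thm:main}, needs neither. The loops may be large compared with their spacing, they may be linked, and different loops may have unrelated spacings. Formula \eqref{eq:steinke} is a special case.

The proof starts from an exact identity. For every elastic tensor there is a smooth scalar mollifier that does not change the interaction of two loops, as long as the mollified lines do not overlap. The interaction energy then equals the elastic energy of an $L^2$ field minus a sum of one-loop terms. For Coulomb systems this device goes back to Onsager \cite{Ons}, and radii adapted to the nearest neighbour are standard there \cite{Ser}. It relies on Newton's theorem, which fails in elasticity. We use instead a mean value formula for a scalar elliptic operator of order ten. Mean value formulas for such operators are classical, see \cite{Zal}. To treat long and short oscillations together, we use the one-scale H-measures of Tartar \cite{Tar2,AEL}.

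The identity also shows which limits occur. Theorem~\ref{thm:range} gives the optimal lower bound for the interaction energy and shows that every larger value is attained. Theorem~\ref{thm:gamma} identifies the $\Gamma$-limit when the types of loops are prescribed and their positions are free. Proposition~\ref{prop:neg} produces negative energy from oscillations for every elastic tensor and every lattice. This was proved in \cite{Ste} for isotropic elasticity on cubic lattices and expected there in general. Finally, Theorems~\ref{thm:ergodic} and~\ref{thm:iid} treat random positions.

Section~\ref{sec:model} sets up the model and constructs the mollifier. The results are stated in Section~\ref{sec:main}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:relax} concerns relaxation and Section~\ref{sec:random} random arrays. The appendix contains three estimates for planar loops.

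\subsection{Notation}
\begin{itemize}
\item The Fourier transform is $\hat f(\xi)=\mathcal Ff(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. For a polynomial $q$, the operator $q(D)$ has symbol $q(\xi)$.
\item For a function $\psi$ on $\R^3$ we set $\psi_t=t^{-3}\psi(\cdot/t)$. The mean of $\psi$ over $\Sp$ is $\langle\psi\rangle$.
\item For a complex $3\times3$ matrix $A$ we write $[A]=A\otimes\bar A$. For a real symmetric fourth-order tensor $W$ we thus have $W\cdot[A]=\bar A:WA$.
\item For a measure $G$, $|G|$ is its variation and $\|G\|=|G|(\R^3)$. The curl acts on rows.
\end{itemize}

\section{Model}\label{sec:model}

\subsection{Derivation of the Energy}

The elastic tensor $\LL$ is a symmetric linear map on $\R^{3\times3}$ that vanishes on skew matrices and is positive definite on symmetric ones. We write $|A|_\LL^2=\LL A:A$. The elastic energy of a plastic distortion $g\in L^2(\R^3;\R^{3\times3})$ is
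\begin{equation}\label{eq:E}
\cE(g)=\min_{u\in\dot H^1}\frac12\int_{\R^3}|g+Du|_\LL^2\,dx=\frac12\langle g,g\rangle_W,\qquad
\langle g,g'\rangle_W=\int_{\R^3}\overline{\hat g}:W\hat g'\,d\xi .
\end{equation}
The symbol $W$ is found by minimizing at each frequency. With the acoustic tensor $\mathbb A(\xi)a=\LL(a\otimes\xi)\xi$, which is positive definite for $\xi\ne0$, it is given by
\begin{equation}\label{eq:W}
A:W(\xi)A=\min_{a\in\R^3}|A+a\otimes\xi|_\LL^2=|A|_\LL^2-\mathbb A(\xi)^{-1}(\LL A)\xi\cdot(\LL A)\xi .
\end{equation}
Thus $W$ is even, $0$-homogeneous, positive semidefinite and smooth away from $0$. Moreover $W(\xi)A=0$ if and only if $\sym A=\sym(a\otimes\xi)$ for some $a$. By the theory of homogeneous multipliers \cite[Ch.~II--III]{Stein},
\begin{equation}\label{eq:M}
\mathcal F^{-1}W=\langle W\rangle\delta_0+\mathrm{p.v.}\,M,
\end{equation}
where $M$ is even, $-3$-homogeneous, smooth away from $0$, and $\langle M\rangle=0$. This is the kernel of \cite{Ste}. In the notation used there, $W=\LL+\hat M$.

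\begin{definition}
A \emph{slip} is a finite, compactly supported, $\R^{3\times3}$-valued measure $G$ with $\curl G\ne0$. Its \emph{line} is the set $\gamma=\spt\curl G$.
\end{definition}

The main example is the loop $G=b\otimes\nn\,\mathcal H^2|_S$, whose line is $\partial S$. The definition also covers linear combinations of loops and the point slips $A\delta_x$, whose line is $\{x\}$.

For slips $G,G'$ with lines $\gamma,\gamma'$, define the real tempered distribution
\[
R_{G,G'}=\mathcal F^{-1}\big(\overline{\hat G}:W\hat G'\big).
\]
Let $q(\xi)=|\xi|^4\det\mathbb A(\xi)$. This polynomial is homogeneous of degree ten and positive for $\xi\neq0$.

\begin{lemma}\label{lem:pde}
Outside $\gamma'-\gamma$, the distribution $R_{G,G'}$ is smooth and $q(D)R_{G,G'}=0$.
\end{lemma}
\begin{proof}
Let $X(\xi)$ be the matrix of $a\mapsto\xi\times a$, so that $X^\top X=|\xi|^2\mathrm{Id}-\xi\otimes\xi$. Put $\alpha=\curl G$ and $\alpha'=\curl G'$, so that $\hat\alpha=2\pi i\hat GX^\top$. Since $W(\xi)$ annihilates every $a\otimes\xi$, we have $W\hat G=W(\hat\alpha X)/(2\pi i|\xi|^2)$. By the symmetry of $W$,
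\begin{equation}\label{eq:curl}
\overline{\hat G}:W\hat G'=\frac{\overline{\hat\alpha X}:W(\hat\alpha'X)}{4\pi^2|\xi|^4}.
\end{equation}
The entries of $(\det\mathbb A)W$ are polynomials by \eqref{eq:W}. Hence $q(D)R_{G,G'}$ is a finite sum of derivatives of convolutions of components of $\alpha(-\,\cdot)$ with components of $\alpha'$. These are supported in $\gamma'-\gamma$. Smoothness follows from elliptic regularity.
\end{proof}

For slips with disjoint lines we can therefore define the interaction energy by
\[
\cI(G,G')=R_{G,G'}(0).
\]
It is the limit of $\langle\psi_\varepsilon*G,\psi_\varepsilon*G'\rangle_W$ for any standard mollifier $\psi$, and by \eqref{eq:curl} it depends only on the curls. If the supports are disjoint, \eqref{eq:M} gives
\begin{equation}\label{eq:double}
\cI(G,G')=\iint dG(x):M(x-y)\,dG'(y),
\end{equation}
which is the definition in \cite{Ste}. An \emph{array} is a finite family $\cG=(G_i)$ of slips with pairwise disjoint lines $\gamma_i$. Its interaction energy is
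\[
\cI(\cG)=\frac12\sum_{i\ne j}\cI(G_i,G_j).
\]

\subsection{A Mean Value Formula for the Kernel}

\begin{lemma}\label{lem:mean}
There is a real, even $\Phi\in C_c^\infty(B_1)$ with $\int\Phi=1$, depending only on $\LL$, such that for all slips $G,G'$ and all $s,t>0$ with $s+t\le\dist(\gamma,\gamma')$,
\[
\cI(G,G')=\langle\Phi_s*G,\Phi_t*G'\rangle_W .
\]
\end{lemma}
\begin{proof}
By the Malgrange--Ehrenpreis theorem, $q(D)$ has a fundamental solution $F_q$. It is smooth away from $0$ by ellipticity \cite{Hor}. Since $q$ is real and even, we may take $F_q$ real and even. Choose an even $\eta\in C_c^\infty(B_1)$ that equals $1$ near $0$, and put
\[
\Phi=q(D)\big((1-\eta)F_q\big)=\delta_0-q(D)(\eta F_q).
\]
The first expression is smooth. The second is supported in $B_1$ and has integral $1$.

By scaling, $\Phi_t=\delta_0-q(D)\Theta^t$ for a distribution $\Theta^t$ with compact support in $B_t$. Consequently
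\[
\Phi_s*\Phi_t=\delta_0-q(D)\Theta,\qquad \Theta=\Theta^s+\Phi_s*\Theta^t,
\]
and $\Theta$ has compact support in $B_{s+t}$. On this open ball, $R=R_{G,G'}$ is smooth and $q(D)R=0$ by Lemma~\ref{lem:pde}. Writing $(\cdot,\cdot)$ for the distributional pairing, we obtain
\[
\langle\Phi_s*G,\Phi_t*G'\rangle_W=(\Phi_s*\Phi_t,R)=R(0)-(\Theta,q(D)R)=R(0).\qedhere
\]
\end{proof}

We fix this $\Phi$ for the rest of the paper. It need not be nonnegative.

\section{Main Result}\label{sec:main}

Let $\Omega\subset\R^3$ be open and bounded. Given an array in $\Omega$ and arbitrary radii $t_i>0$, define the smeared slips and the \emph{close-pair term} by
\[
g_i=\Phi_{t_i}*G_i,\qquad g=\sum_ig_i,\qquad
\cC(\cG)=\frac12\sum_{\substack{i\ne j\\ \dist(\gamma_i,\gamma_j)<t_i+t_j}}\big(\cI(G_i,G_j)-\langle g_i,g_j\rangle_W\big).
\]
Every array admits radii for which this sum is empty. One choice is $t_i=d_i/2$, where $d_i=\min_{j\ne i}\dist(\gamma_i,\gamma_j)$.

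\begin{proposition}\label{prop:id}
For every array and all radii,
\begin{equation}\label{eq:id}
\cI(\cG)=\cE(g)-\sum_i\cE(g_i)+\cC(\cG).
\end{equation}
\end{proposition}

Now consider a sequence of arrays $\cG_n$ in $\Omega$. We omit the index $n$ on $G_i,t_i,g_i$ and write $G^n=\sum_iG_i$ and $g^n=\sum_ig_i$. We say that $\cG_n$ \emph{converges to} $\beta\in L^2$ if $\sum_i\|G_i\|$ is bounded and $G^n\rightharpoonup^*\beta\,dx$. Our only assumption is the following.
\begin{enumerate}[label=(A)]
\item We have $\max_it_i\to0$, and $h^n=\sum_ih_i$ is bounded in $L^2(\R^3)$, where $h_i=t_i^{-3}\chi_{B_{t_i}}*|G_i|$.
\end{enumerate}

\begin{definition}\label{def:measures}
For $f\in L^2$, let $\mu[f]$ be the image of $[\hat f(\xi)]\,d\xi$ under $\xi\mapsto\xi/|\xi|$. We denote by $\mu$ and $\mu^\self$ the weak-$*$ limits of $\mu[g^n-\beta]$ and $\sum_i\mu[g_i]$.

If all radii equal $\tau\rho_n$, with $\tau>0$ fixed, we also set
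\[
d\nu_n=\rho_n^{-3}\big[(\hat G^n-\hat\beta)(\xi/\rho_n)\big]d\xi,\qquad
d\nu_n^\self=\rho_n^{-3}\sum_i\big[\hat G_i(\xi/\rho_n)\big]d\xi .
\]
Using polar coordinates, we view these as measures on $Y=[0,\infty)\times\Sp$. The vague limit of $\nu_n$ splits into a part $\muH$ on $\{0\}\times\Sp$ and a part $\muW$ on $(0,\infty)\times\Sp=\R^3\setminus\{0\}$. The limit of $\nu_n^\self$ splits in the same way into $\muH^\self$ and $\muW^\self$.
\end{definition}

The measure $\mu$ is the angular marginal of the H-measure \cite{Tar1} of $g^n-\beta$. If $\delta_n\to0$ slowly enough, the parts of $\nu_n$ on $\{|\xi|<\delta_n\}$ and $\{|\xi|>\delta_n\}$ converge to $\muH$ and $\muW$. So $\muH$ is the angular marginal of the H-measure of the long-range oscillations, and $\muW$ is the Wigner measure \cite{LP} of the short-range oscillations, as in \cite{Ste}. The four measures obtained from $\nu_n$ and $\nu_n^\self$ do not depend on $\LL$ or $\Phi$.

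\begin{theorem}\label{thm:main}
Let $\cG_n$ be arrays in $\Omega$ with radii satisfying \textup{(A)}. Along a subsequence, $\cG_n$ converges to some $\beta\in L^2$, the limits in Definition~\ref{def:measures} exist, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
\lim_{n\to\infty}\big(\cI(\cG_n)-\cC(\cG_n)\big)=\cE(\beta)+\frac12\int_{\Sp}W\cdot d(\mu-\mu^\self).
\]
\item If all radii equal $\tau\rho_n$, and $W_\tau(\xi)=\hat\Phi(\tau\xi)^2W(\xi)$, then this limit equals
\begin{equation}\label{eq:onescale}
\cE(\beta)+\frac12\int_{\Sp}W\cdot d(\muH-\muH^\self)+\frac12\int_{\R^3\setminus\{0\}}W_\tau\cdot d(\muW-\muW^\self).
\end{equation}
It is the limit of $\cI(\cG_n)$ itself if the lines are at least $2\tau\rho_n$ apart. If $\max_i\diam\spt G_i=O(\rho_n)$, then $\muH^\self=0$.
\item Let $\Lambda$ be a Bravais lattice of covolume one. Suppose that $\spt G_i\subset\overline{B_{r_n}(\rho_nz_i)}$ for distinct $z_i\in\Lambda$, that $r_n=o(\rho_n)$, and that $\rho_n^{-3}\sum_i\|G_i\|^2$ is bounded. For small $\tau$, the radii $\tau\rho_n$ then satisfy \textup{(A)}, the close-pair term vanishes for large $n$, and \eqref{eq:onescale} equals \eqref{eq:steinke} with
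\[
\Psi=W-\langle W\rangle+\lim_{T\to\infty}\sum_{z\in\Lambda,\,0<|z|<T}M(z),\qquad
\check M(\xi)=\lim_{\varepsilon\to0}\sum_{z\in\Lambda\setminus\{0\}}e^{-\varepsilon|z|-2\pi i\xi\cdot z}M(z).
\]
\end{enumerate}
\end{theorem}

The hypotheses and the symbols in (iii) are those of the main theorem of \cite{Ste}. Proposition~\ref{prop:id} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

We next ask which values the limit can take. For an array with at least two slips, let
\[
\cS(\cG)=\sum_i\cE(\Phi_{d_i/2}*G_i).
\]
This is the self-energy when each core is spread over half the distance to the nearest other line. The following result does not assume (A).

\begin{theorem}\label{thm:range}
Let $\beta\in L^2(\Omega;\R^{3\times3})$, $m\ge0$ and $\ell\in\R$. There are arrays $\cG_n$ in $\Omega$ that converge to $\beta$ and satisfy $\max_id_i\to0$, $\cS(\cG_n)\to m$ and $\cI(\cG_n)\to\ell$ if and only if
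\[
\ell\ge\cE(\beta)-m .
\]
In that case the arrays can be made of planar loops whose diameters tend to zero.
\end{theorem}

In particular, with this notion of convergence, $\cI+\lambda\cS$ relaxes to $\cE$ for $\lambda\ge1$ and to $-\infty$ for $\lambda<1$.

In a crystal, only certain loops are available. Let $\Lambda$ be a Bravais lattice of covolume one. Let $\cA$ be a set of slips that is invariant under translations by $\Lambda$ and satisfies, for some $\kappa$,
\begin{equation}\label{eq:kappa}
\diam\spt G\le\kappa,\qquad\|G\|\le\kappa\qquad\text{for all }G\in\cA .
\end{equation}
The set $\cA$ may tie the loops to lattice points. It may also contain all translates of finitely many loops, or all rigid motions of one loop, and then the positions are free. Let $w:\cA\to\R$ be a bounded, $\Lambda$-invariant one-loop energy, for instance $w=0$.

Write $G^{(\rho)}$ for $\rho^3$ times the image of $G$ under $x\mapsto\rho x$. An array $(G_i^{(\rho)})$ with $G_i\in\cA$ is \emph{$\rho$-admissible in} an open set $V$ if its lines are at least $\rho$ apart and its supports have distance at least $\rho$ from $\R^3\setminus V$. The empty array is allowed. For $\rho$-admissible arrays in $\Omega$ we put
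\[
J_\rho(\cG)=\cI(\cG)+\rho^3\sum_iw(G_i).
\]

\begin{theorem}\label{thm:gamma}
There is a lower semicontinuous $\varphi:\R^{3\times3}\to(-\infty,\infty]$, independent of $\Omega$ and given by the cell formula \eqref{eq:cell}, such that $J_\rho$ $\Gamma$-converges as $\rho\to0$ to
\[
J(\beta)=\cE(\beta)+\int_\Omega\varphi(\beta)\,dx .
\]
More precisely, let $\rho_n\to0$. Every sequence of $\rho_n$-admissible arrays has a subsequence that converges to some $\beta\in L^\infty(\Omega)$. If $\cG_n$ converges to $\beta$, then $\liminf J_{\rho_n}(\cG_n)\ge J(\beta)$. If $J(\beta)<\infty$, then $J_{\rho_n}(\cG_n)\to J(\beta)$ for some $\rho_n$-admissible arrays that converge to $\beta$.
\end{theorem}

Negative energies require no symmetry of the material or of the positions. A single slip system suffices.

\begin{proposition}\label{prop:neg}
Let $\LL$ be any elastic tensor.
\begin{enumerate}[label=\textup{(\roman*)}]
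\item Let $X_\rho\subset\Omega$ be sets with mutual distances at least $\rho$ and $\#X_\rho\ge c\rho^{-3}$, where $c>0$. Fix $b\ne0$, a unit vector $\nn$ and radii $r=o(\rho)$. Centre at each $x\in X_\rho$ a disc of radius $r$ with normal $\nn$ and Burgers vector $\pm\rho^3b/(\pi r^2)$. The signs can be chosen so that the arrays converge to $0$ and $\limsup_{\rho\to0}\cI<0$.
\item For every Bravais lattice, $\Psi(\omega)$ is indefinite for all $\omega\in\Sp$ except at most one pair $\pm\omega$.
\end{enumerate}
\end{proposition}

Theorems~\ref{thm:range} and~\ref{thm:gamma} and Proposition~\ref{prop:neg} are proved in Section~\ref{sec:relax}.

We turn to random positions. Consider first a random family of slips $G_i$ in $\R^3$ that satisfy the bounds \eqref{eq:kappa} and have lines at least $1$ apart. Assume that its law is stationary and ergodic under translations. Let $g=\sum_i\Phi_{1/2}*G_i$, let $B=\mathbb Eg(0)$, and let $\sigma$ be the spectral measure of $g-B$. Let $\bar e$ be the mean self-energy per unit volume, that is, the intensity of the random measure $\sum_i\cE(\Phi_{1/2}*G_i)|G_i|/\|G_i\|$.

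\begin{theorem}\label{thm:ergodic}
Let $|\partial\Omega|=0$, and let $\cG_\rho$ consist of those $G_i^{(\rho)}$ that are supported in $\Omega$. Almost surely, $\cG_\rho$ converges to $B\chi_\Omega$ as $\rho\to0$, and
\[
\cI(\cG_\rho)\to\cE(B\chi_\Omega)+|\Omega|\Big(\frac12\int_{\R^3} W\cdot d\sigma-\bar e\Big).
\]
\end{theorem}

Without a minimal distance, the limit can be random. Let $|\Omega|=1$, and let $x_1,\dots,x_N$ be independent and uniformly distributed in $\Omega$. Let $G=b\otimes\nn\,\mathcal H^2|_S$, where $b\neq0$ and $S$ is a unit disc centred at $0$. The array $\cG_N$ consists of the images of $G/N$ under $x\mapsto x_i+r_Nx$. Its lines are almost surely disjoint. Put
\[
A=G(\R^3),\qquad K=A:MA,\qquad R=R_{G,G},\qquad R_\theta=\theta^{-3}R(\cdot/\theta),\qquad R_0=K .
\]

\begin{theorem}\label{thm:iid}
Suppose that $r_N\to0$ and $N^{2/3}r_N\to\theta\in[0,\infty]$.
\begin{enumerate}[label=\textup{(\roman*)}]
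\item If $\theta=\infty$, then $\cI(\cG_N)\to\cE(A\chi_\Omega)$ in probability.
\item If $\theta<\infty$, then $\cI(\cG_N)$ converges in law to
\[
\cE(A\chi_\Omega)-\frac12A:\langle W\rangle A+Y_\theta,\qquad Y_\theta=\lim_{T\to\infty}\sum_{z\in\Pi\cap B_T}R_\theta(z),
\]
where $\Pi$ is a Poisson process of intensity $1/2$ on $\R^3$ and the limit is in probability. The variable $Y_\theta$ is not constant, and $Y_0$ is Cauchy distributed with scale $\frac\pi{12}\int_{\Sp}|K|$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:random}.

\begin{remark}
We comment on assumption (A) and on the close-pair term.

Suppose that $t_i=d_i/2$ and $\diam\spt G_i\lesssim d_i$. Then the bound in (A) is equivalent to $\sum_id_i^{-3}\|G_i\|^2\lesssim1$. This is the bound of \cite{Ste} with the lattice spacing replaced by the local spacing. One implication follows from $\|h^n\|_2^2\ge\sum_i\|h_i\|_2^2$ and the Cauchy--Schwarz inequality. For the other, choose disjoint balls $B^i$ of radius $t_i$ centred on $\gamma_i$. Then $\int h_if\lesssim t_i^{-3}\|G_i\|\int_{B^i}f^*$ for $f\ge0$, where $f^*$ is the maximal function, and the claim follows by duality.

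The term $\cC$ cannot be omitted. To an array as in Theorem~\ref{thm:main}(iii), add two point slips $\rho^3A\delta_x$ and $\rho^3A\delta_{x+\rho^2\omega}$, with $x$ the centre of a cell and $\omega\in\Sp$. None of the measures in \eqref{eq:onescale} changes, but by \eqref{eq:id} the energy changes by $A:M(\omega)A+o(1)$. Giving these two slips the radius $\rho^2/2$ brings the example under part (i) with $\cC=0$.
\end{remark}

\begin{remark}
Related results exist for other kernels. G\'erard-Varet and Hillairet \cite{GH} use smeared Stokes dipoles to find the limit for identical particles that are periodic, or stationary and separated. Jha and Dayal \cite{JD} treat electrostatic charges that are stationary under a lattice. Theorem~\ref{thm:ergodic} is the counterpart of these results for loops of finite size. Thermodynamic limits for magnetic dipoles are established in \cite{BGW,JQ}. The Cauchy law for the field of randomly placed point defects is classical \cite{Sto}, and general limit laws for statistics of close pairs are given in \cite{SB,JJ}.

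We do not compute the density $\varphi$ in closed form. We also do not treat the joint limit of the interaction energy and the logarithmically divergent self-energy, which is raised in \cite{Ste}.
\end{remark}

\section{Dislocation Loops, Smearing and Oscillations}\label{sec:proof}

\subsection{Interaction Energy via the Smeared Slip}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Expanding the quadratic form gives $\cE(g)-\sum_i\cE(g_i)=\frac12\sum_{i\ne j}\langle g_i,g_j\rangle_W$. By Lemma~\ref{lem:mean}, each pair with $\dist(\gamma_i,\gamma_j)\ge t_i+t_j$ contributes exactly $\cI(G_i,G_j)$. The other pairs are corrected by $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We have $|g_i|\le\|\Phi\|_\infty h_i$ and $h_i\ge0$. Therefore
\[
\|g^n\|_2^2+\sum_i\|g_i\|_2^2\lesssim\|h^n\|_2^2\lesssim1 .
\]
Along a subsequence, $g^n\rightharpoonup\beta$ in $L^2$, and the measures $\mu[g^n-\beta]$ and $\sum_i\mu[g_i]$ converge. Since the $h^n$ are supported in a fixed bounded set, $\sum_i\|G_i\|\lesssim\|h^n\|_1\lesssim1$. For Lipschitz $f$ we have
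\[
\Big|\int f\,dG^n-\int fg^n\,dx\Big|\lesssim\operatorname{Lip}(f)\max_it_i\sum_i\|G_i\|\to0,
\]
so $\cG_n$ converges to $\beta$. Weak convergence gives
\begin{equation}\label{eq:split}
\cE(g^n)=\cE(\beta)+\cE(g^n-\beta)+o(1).
\end{equation}
As $W$ is $0$-homogeneous, $\cE(f)=\frac12\int_{\Sp}W\cdot d\mu[f]$ for all $f\in L^2$. We insert this and \eqref{eq:split} into \eqref{eq:id} and let $n\to\infty$.
\end{proof}

\subsection{Long-Range and Short-Range Oscillations}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Write $\rho=\rho_n$. Every bounded, rapidly decreasing $\psi$ satisfies $|\psi|\le\sum_jc_j\chi_{B_\tau(y_j)}$ for some points $y_j$ and summable $c_j\ge0$. Hence
\begin{equation}\label{eq:cover}
\Big\|\sum_i|\psi_\rho|*|G_i|\Big\|_2\le C_\psi\|h^n\|_2 .
\end{equation}
For Schwartz functions $\psi$, Plancherel's theorem gives
\[
\int|\hat\psi|^2\,d\tr\nu_n=\|\psi_\rho*(G^n-\beta)\|_2^2,\qquad
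\int|\hat\psi|^2\,d\tr\nu_n^\self=\sum_i\|\psi_\rho*G_i\|_2^2 .
\]
Choose $\psi$ with $|\hat\psi|\ge1$ on $B_1$. Translating $\hat\psi$ does not change $|\psi|$. By \eqref{eq:cover}, the masses of $\nu_n$ and $\nu_n^\self$ on unit balls are thus bounded, uniformly in $n$ and in the centre. Along a subsequence, both measures converge vaguely on $Y$, and the convergence extends to continuous test functions that decay rapidly.

The symbol $W_\tau$ is such a function on $Y$, and it equals $W$ on $\{0\}\times\Sp$. Since $\Phi_{\tau\rho}*\beta\to\beta$ in $L^2$,
\[
2\cE(g^n-\beta)=\int W_\tau\cdot d\nu_n+o(1),\qquad 2\sum_i\cE(g_i)=\int W_\tau\cdot d\nu_n^\self .
\]
Together with \eqref{eq:id} and \eqref{eq:split}, this proves \eqref{eq:onescale}. If the lines are at least $2\tau\rho$ apart, the sum defining $\cC$ is empty.

Finally, if the diameters are $O(\rho)$, then $|\spt h_i|\lesssim\rho^3$. The density of $\tr\nu_n^\self$ is then at most $\rho^{-3}\sum_i\|G_i\|^2\lesssim\sum_i\|h_i\|_2^2\lesssim1$. No mass concentrates at the origin, and $\muH^\self=0$.
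\end{proof}

\subsection{Lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Take $2\tau<\min\{|z|:z\in\Lambda\setminus\{0\}\}$. For large $n$, the $h_i$ have disjoint supports and $\|h_i\|_2^2\lesssim\rho^{-3}\|G_i\|^2$. So (A) holds and $\cC=0$.

\emph{The measures.} Put $A_i=G_i(\R^3)$ and $G^\circ=\sum_iA_i\delta_{\rho z_i}$. For a Schwartz function $\psi$, let $\tilde\psi(y)=\sup_{B_1(y)}|\nabla\psi|$. The mean value theorem gives
\[
|\psi_\rho*(G^n-G^\circ)|\le\frac{r_n}{\rho}\sum_i\|G_i\|\,\tilde\psi_\rho(\cdot-\rho z_i).
\]
This tends to $0$ in $L^2$, by \eqref{eq:cover} applied to the point masses $\|G_i\|\delta_{\rho z_i}$. We may therefore replace $G^n$ by $G^\circ$ in the definition of $\nu_n$.

The measure $\nu_n^\circ=\rho^{-3}[\hat G^\circ(\xi/\rho)]\,d\xi$ is $\Lambda^*$-periodic. It is the discrete Wigner measure of \cite{Ste}. By Parseval's identity, its mass on $\T$ is $\rho^{-3}\sum_i[A_i]$. Let $\nu^\circ$ be its limit along a subsequence. Since $\psi_\rho*(G^\circ-\beta)\rightharpoonup0$ and $\psi_\rho*\beta\to\hat\psi(0)\beta$ in $L^2$,
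\[
\int|\hat\psi|^2d\nu_n^\circ=\int|\hat\psi|^2d\nu_n+|\hat\psi(0)|^2\int[\hat\beta]\,d\xi+o(1).
\]
Hence $\nu^\circ=\muW$ on $\R^3\setminus\{0\}$. At the origin, and so at every point of $\Lambda^*$, the measure $\nu^\circ$ has the atom
\[
\mathbf a=\int[\hat\beta]\,d\xi+\muH(\Sp).
\]
Moreover $|\hat G_i(\xi/\rho)-e^{-2\pi i\xi\cdot z_i}A_i|\le2\pi|\xi|\|G_i\|r_n/\rho$. It follows that $\muW^\self$ has the constant density $\lim\rho^{-3}\sum_i[A_i]=\mathbf a+\muW(\T\setminus\{0\})$.

Inserting these facts into \eqref{eq:onescale} gives \eqref{eq:steinke}, with the symbols
\[
\check M(\xi)=\sum_{\zeta\in\Lambda^*}W_\tau(\xi+\zeta)-\int W_\tau,\qquad
\Psi(\omega)=W(\omega)+\sum_{\zeta\in\Lambda^*\setminus\{0\}}W_\tau(\zeta)-\int W_\tau .
\]

\emph{The symbols.} This function $\check M$ is bounded, periodic and continuous off $\Lambda^*$. It satisfies $\check M(s\omega)\to\Psi(\omega)$ as $s\downarrow0$. Its mean on $\T$ is zero. Its Fourier coefficient at $z\in\Lambda\setminus\{0\}$ is $\mathcal F^{-1}W_\tau(z)$, which equals $M(z)$ by Lemma~\ref{lem:mean} for point slips. Therefore
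\[
\sum_{z\in\Lambda\setminus\{0\}}e^{-\varepsilon|z|-2\pi i\xi\cdot z}M(z)=(P_\varepsilon*\check M)(\xi),
\]
where $P=\mathcal F(e^{-|\cdot|})$ is a radial probability density. As $\varepsilon\to0$, the right side tends to $\check M(\xi)$ for $\xi\notin\Lambda^*$, and to $\langle\Psi\rangle$ for $\xi=0$. The spherical partial sums of $\sum M(z)$ converge \cite[Sct.~4.3]{Ste}, so by Abel's theorem their limit is $\langle\Psi\rangle$. Since $\Psi-W$ is constant, $\Psi=W-\langle W\rangle+\langle\Psi\rangle$, as claimed.
\end{proof}

\section{Relaxation}\label{sec:relax}

\subsection{Attainable Limits}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We use the radii $d_i/2$, so that \eqref{eq:id} reads $\cI+\cS=\cE(g)$. If $\cG_n$ converges to $\beta$ and $\max_id_i\to0$, then $\hat g^n\to\hat\beta$ pointwise. Since $W\ge0$, Fatou's lemma gives $\ell+m\ge\cE(\beta)$.

Conversely, let $\ell+m\ge\cE(\beta)$ and fix $\delta>0$.

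\emph{Step 1.} We construct a finite sum $\beta'=\sum_lb_l\otimes\nn_l\,\chi_{Q_l}$ with
\begin{equation}\label{eq:betaprime}
\|\beta'-\beta\|_1\le\delta,\qquad|\cE(\beta')-\ell-m|\le\delta,\qquad\sum_l|b_l||Q_l|\le3\|\beta\|_1+1 .
\end{equation}
Here the $Q_l\Subset\Omega$ are axis-parallel cubes of diameter less than $\delta$ with pairwise disjoint boundaries, the $\nn_l$ are coordinate vectors, and $b_l\ne0$.

First approximate $\beta$ in $L^2$ by its averages on small dyadic cubes. Split each average into its three columns. Shrink the cube concentrically by three different factors close to $1$, one for each column. This separates the boundaries and leaves open gaps between the cubes.

In one gap, add the term $c|Q_0|^{-1/2}e_3\otimes e_3\,\chi_{Q_0}$. Its energy does not depend on the size of the cube $Q_0$, and we choose $c$ so that it equals $\ell+m-\cE(\beta)$. As $Q_0$ shrinks, this term tends to zero in $L^1$ and weakly in $L^2$. Its energy therefore adds to that of the other terms in the limit, which gives \eqref{eq:betaprime}.

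\emph{Step 2.} Cut each $Q_l$ into $N$ slabs of equal thickness $s_l$ normal to $\nn_l$. On the middle section of each slab, place a square loop with Burgers vector $s_lb_l$. These lines lie on $\partial Q_l$, so for large $N$ each of them has $d_i=s_l$. As $N\to\infty$, the arrays converge to $\beta'$. By Lemma~\ref{lem:planar}(a), $\cS=\sum_lNs_l^2\,o(1/s_l)\to0$. By Lemma~\ref{lem:planar}(b), $\cE(g-\beta')\to0$.

\emph{Step 3.} If $m>0$, place in another gap two coaxial discs of equal diameter less than $\delta$. They have normal $e_3$, distance $2t$ and Burgers vectors $\pm\lambda e_3$. For small $t$ and large $N$ they are each other's nearest neighbours and do not change the other $d_i$. Choose $\lambda$ so that they contribute exactly $m$ to $\cS$. By Lemma~\ref{lem:planar}(c), $\lambda\to0$ as $t\to0$, and the energy of their combined smeared slip tends to zero.

Since $\cE^{1/2}$ is a seminorm, the full array satisfies $\cS\to m$ and $\cI=\cE(g)-\cS\to\cE(\beta')-m$ as $N\to\infty$ and $t\to0$. A diagonal sequence as $\delta\to0$ has the required properties.
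\end{proof}

\subsection{The Homogenized Energy}

For $\rho$-admissible arrays we use the radius $\rho/2$. Put $v(G)=w(G)-\cE(\Phi_{1/2}*G)$, which is bounded on $\cA$. Proposition~\ref{prop:id} and scaling give
\begin{equation}\label{eq:local}
J_\rho(\cG)=\cE(g)+\rho^3\sum_iv(G_i).
\end{equation}
By \eqref{eq:E}, this is the minimum over $u$ of a local functional. We can therefore follow the usual scheme of nonconvex homogenization \cite{Mul}.

If $\cG$ is $\rho$-admissible in $V$, then $g$ is supported in $V$. The separation of the lines and \eqref{eq:kappa} imply $|g|\le C$, and the number of slips is at most $C\rho^{-3}|V|$. Let $U$ be an open unit cell of $\Lambda$, and define
\begin{equation}\label{eq:cell}
\varphi(B)=\sup_{\delta>0}\varphi_\delta(B),\qquad
\varphi_\delta(B)=\inf\frac1{k^3}\Big(\frac12\int_{kU}|g-B+Du|_\LL^2\,dx+\sum_iv(G_i)\Big).
\end{equation}
The infimum runs over $k\in\mathbb N$, $u\in H_0^1(kU;\R^3)$, and $1$-admissible arrays in $kU$ with $|k^{-3}\int g-B|\le\delta$. It is $+\infty$ if there is no such array.

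\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
\emph{The density.} We have $\varphi_\delta\ge-C$, and the empty array gives $\varphi(0)\le0$. If $\varphi(B)<\infty$, then $|B|\le C$, and the choice $u=0$ gives $\varphi(B)\le C$. If $|B'-B|\le\delta/2\le1$, a competitor for $\varphi_{\delta/2}(B')$ is also one for $\varphi_\delta(B)$. For competitors of bounded value, the two values differ by at most $C|B'-B|$. Hence $\varphi_\delta(B)\le\liminf_{B'\to B}\varphi(B')$ for all small $\delta$, and $\varphi$ is lower semicontinuous.

\emph{Compactness.} The fields $g^n$ are bounded in $L^\infty$ and supported in $\Omega$. As in the proof of Theorem~\ref{thm:main}(i), convergence of $\cG_n$ to $\beta$ is equivalent to $g^n\rightharpoonup^*\beta$ in $L^\infty$. This gives compactness.

\emph{Lower bound.} Let $\cG_n$ converge to $\beta$, and let $u_n$ be the minimizer in \eqref{eq:E} for $g^n-\beta$. By \eqref{eq:split} and \eqref{eq:local},
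\begin{equation}\label{eq:lb}
J_{\rho_n}(\cG_n)\ge\cE(\beta)+\frac12\int_\Omega|g^n-\beta+Du_n|_\LL^2\,dx+\rho_n^3\sum_iv(G_i)+o(1).
\end{equation}
The map $g^n-\beta\mapsto Du_n$ is a smooth $0$-homogeneous Fourier multiplier. So $Du_n$ is bounded in $L^4$ and tends weakly to $0$ in $L^2$. By Rellich's theorem, $u_n\to0$ in $L^2_{\mathrm{loc}}$.

Fix $s>0$. Let $\Omega_s$ be the union of the cells $V=s(z+U)$, $z\in\Lambda$, that lie in $\Omega$. Let $\beta_s$ equal the mean $B_V$ of $\beta$ on each such cell, and $0$ elsewhere. For a cell $V$, choose $V_n=\rho_n(z_n+k_nU)\subset V$ with $z_n\in\Lambda$ and $k_n\in\mathbb N$, such that every compact subset of $V$ eventually lies in $V_n$. Let $I_n(V)$ index the slips that are $\rho_n$-admissible in $V_n$.

The smeared slip of this subarray is bounded, and it eventually agrees with $g^n$ on every compact subset of $V$. Its mean over $V_n$ thus tends to $B_V$. Take $\eta\in C_c^\infty(V;[0,1])$ and $\delta>0$. For large $n$, the subarray and $\eta u_n$ give, after rescaling and translation, a competitor for $\varphi_\delta(B_V)$. Moreover
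\[
\limsup_n\|D(\eta u_n)-Du_n\|_{L^2(V)}\le C\,|V\cap\{\eta\ne1\}|^{1/4}.
\]
Letting $n\to\infty$, then $\eta\uparrow1$, then $\delta\to0$, we obtain
\[
|V|\varphi(B_V)\le\liminf_n\Big(\frac12\int_V|g^n-B_V+Du_n|_\LL^2\,dx+\rho_n^3\sum_{i\in I_n(V)}v(G_i)\Big).
\]
Consider the slips that belong to no $I_n(V)$. Balls of radius $\rho_n/2$ centred on their lines, one for each slip, are disjoint and lie in $\Omega$. They eventually avoid every compact subset of $\Omega_s$. These slips therefore contribute at most $C|\Omega\setminus\Omega_s|+o(1)$ in absolute value to \eqref{eq:lb}. Summing over $V$ gives
\[
\liminf_nJ_{\rho_n}(\cG_n)\ge\cE(\beta)+\int_\Omega\varphi(\beta_s)\,dx-C\|\beta-\beta_s\|_2-C|\Omega\setminus\Omega_s| .
\]
As $s\to0$, we have $|\Omega\setminus\Omega_s|\to0$ and $\beta_s\to\beta$ in $L^2$. Fatou's lemma and the lower semicontinuity of $\varphi$ give the lower bound.

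\emph{Upper bound.} Let $J(\beta)<\infty$. Then $\beta$ and $\varphi(\beta)$ are bounded. By Lusin's theorem, both are continuous on a compact set that nearly fills $\Omega$. Cover this set by small dyadic cubes in $\Omega$, and assign to each cube the value of $\beta$ at one of its points in the set. This approximates $\beta$ in $L^2$ and $\varphi(\beta)$ in $L^1$. By a diagonal argument, we may thus assume that $\beta=\sum_lB_l\chi_{Q_l}$, with finitely many disjoint open cubes $Q_l\subset\Omega$ and $\varphi(B_l)<\infty$. It then suffices to reach the value $\cE(\beta)+\sum_l|Q_l|\varphi(B_l)$.

Fix $\delta>0$. For each $l$, choose a competitor for $\varphi_\delta(B_l)$ with cell $k_lU$ and value at most $\varphi(B_l)+\delta$. Copy it, rescaled by $\rho$, into every cell $\rho k_l(z+U)\subset Q_l$ with $z\in\Lambda$. This yields a $\rho$-admissible array $\cG_\rho$ with smeared slip $g^\rho$, and a function $u_\rho\in H^1(\R^3)$ that vanishes outside the cells.

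On the cells in $Q_l$, the field $f_\rho=g^\rho-\beta+Du_\rho$ is periodic with mean of norm at most $\delta$. The rest of $Q_l$ has vanishing measure. Hence $f_\rho$ and $g^\rho-\beta$ converge weakly to a function bounded by $\delta$. Let $u$ be the minimizer in \eqref{eq:E} for $\beta$. Testing $\cE(g^\rho)$ with $u+u_\rho$ gives
\begin{align*}
J_\rho(\cG_\rho)&\le\frac12\int_{\R^3}|\beta+Du+f_\rho|_\LL^2\,dx+\rho^3\sum_iv(G_i)\\
&\le\cE(\beta)+\sum_l|Q_l|\varphi(B_l)+C\delta+o(1).
\end{align*}
A diagonal sequence as $\delta\to0$ completes the proof.
\end{proof}

\subsection{Indefiniteness}

\begin{lemma}\label{lem:K}
If $A=b\otimes\nn\ne0$, then $K=A:MA$ does not vanish identically.
\end{lemma}
\begin{proof}
Otherwise $A:WA$ is constant by \eqref{eq:M}. It vanishes at $\xi=\nn$, and hence everywhere. For every $\xi\ne0$ we then have $\sym A=\sym(a\otimes\xi)$ for some $a$, so $Ay\cdot y=0$ for all $y\perp\xi$. Thus $(b\cdot y)(\nn\cdot y)=0$ for all $y$, which is impossible.
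\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
(i) Let $A=b\otimes\nn$. By Lemma~\ref{lem:K}, $|K(z)|\gtrsim|z|^{-3}$ in an open double cone around some unit vector $e$. Divide space into cubes of side $\rho/2$ with one edge parallel to $e$. Each cube contains at most one point of $X_\rho$.

Group the cubes into chains $\{Q+jL\rho e:0\le j<k\}$, where $L,k\in\mathbb N$. We fix $L$ so large that points in different cubes of a chain differ by a vector in the cone. For small $\rho$, at most $C_\Omega\rho^{-3}/k$ chains meet $\Omega$, and we fix $k\ge2C_\Omega/c$. Within each chain, pair the points of $X_\rho$, leaving at most one unpaired. This gives at least $c\rho^{-3}/4$ disjoint pairs $\{x,y\}$, each with $x-y$ in the cone and $|x-y|\lesssim\rho$.

By \eqref{eq:double}, the interaction of such a pair is $\pm\rho^6\big(K(x-y)+O(r\rho^{-4})\big)$. Choose the relative sign within each pair so that this is at most $-c'\rho^3$, with $c'>0$ independent of $\rho$. Now multiply each pair, and each unpaired loop, by an independent uniform random sign. The interactions between different groups have mean zero, so $\mathbb E\cI\le-c''$ with $c''=cc'/4$.

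Proposition~\ref{prop:id} with radii $\rho/4$ gives $\cI\ge-C$ for all signs. Hence $\cI\le-c''/2$ with probability at least $c''/(2C)$. On the other hand, each group has $H^{-2}$-norm $O(\rho^3)$. By independence, the squared $H^{-2}$-norm of the total slip has mean $O(\rho^3)$, so this norm is at most $\rho$ with probability tending to $1$. For small $\rho$, some choice of signs has both properties. Since $\sum_i\|G_i\|$ is bounded, these arrays converge to $0$.

(ii) We work on symmetric matrices with the scalar product given by $\LL$. By \eqref{eq:W}, $\LL^{-1}W(\xi)$ is the orthogonal projection with kernel $\{\sym(a\otimes\xi):a\in\R^3\}$. Its trace is $3$ for every $\xi$. By \eqref{eq:M}, $\tr\LL^{-1}M=0$, and thus $\tr\LL^{-1}\Psi(\omega)=0$ for all $\omega$. So $\Psi(\omega)$ is indefinite unless it is zero. The kernel of $W(\omega)$ determines $\pm\omega$, and $\Psi-W$ is constant. Hence $\Psi$ vanishes for at most one pair $\pm\omega$.
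\end{proof}

\section{Random Arrays}\label{sec:random}

\subsection{Separated Loops}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
The field $f=g-B$ is stationary, ergodic, bounded and uniformly Lipschitz. Put $f^\rho=\chi_\Omega f(\cdot/\rho)$. Since $|\partial\Omega|=0$, the smeared slip of $\cG_\rho$ with radii $\rho/2$ equals $B\chi_\Omega+f^\rho+o(1)$ in $L^2$. By the ergodic theorem, almost surely $f^\rho\rightharpoonup0$ and the sum of the one-loop terms in \eqref{eq:id} tends to $|\Omega|\bar e$. In view of \eqref{eq:split}, it remains to find the limit of $\cE(f^\rho)$.

We have $2\cE(f^\rho)=\int W\cdot d\sigma^\rho$, where $d\sigma^\rho=\rho^{-3}[\hat f^\rho(\xi/\rho)]\,d\xi$. Almost surely,
\[
\int e^{2\pi i\xi\cdot z}\,d\sigma^\rho=\int f^\rho(x+\rho z)\otimes f^\rho(x)\,dx\to|\Omega|\,\mathbb E\big(f(z)\otimes f(0)\big)=|\Omega|\int e^{2\pi i\xi\cdot z}\,d\sigma .
\]
This holds for rational $z$ by the ergodic theorem, and then for all $z$ by the Lipschitz bound. L\'evy's continuity theorem shows that $\sigma^\rho\to|\Omega|\sigma$ narrowly. The mean ergodic theorem gives $\sigma(\{0\})=0$. As $W$ is bounded and continuous away from $0$, we conclude that $2\cE(f^\rho)\to|\Omega|\int W\cdot d\sigma$.
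\end{proof}

\subsection{Independent Positions}

We use the Poisson limit theorem of Silverman and Brown \cite{SB}. Let $x_1,\dots,x_N$ be independent and identically distributed, and consider a symmetric condition on pairs, depending on $N$. Suppose that the expected number of pairs $i<j$ that satisfy it tends to $\lambda$. Suppose also that $(x_1,x_2)$ and $(x_1,x_3)$ both satisfy it with probability $o(N^{-3})$. Then the number of such pairs converges in law to a Poisson variable with mean $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Write $r=r_N$. For an even $k\in L^2(\R^3)$, let $U(k)=N^{-2}\sum_{i<j}k(x_i-x_j)$. Summands without a common index are independent, so
\begin{equation}\label{eq:U}
\mathbb EU(k)=\frac{N-1}{2N}\int_\Omega k*\chi_\Omega\,dx,\qquad
\operatorname{Var}U(k)\le\frac{\|k*\chi_\Omega\|_2^2}N+\frac{\|k\|_2^2}{N^2}.
\end{equation}
Since $\curl G$ is a finite measure, \eqref{eq:curl} gives $|\hat R|\lesssim\min(1,|\xi|^{-2})$. Thus $R\in L^2$, and $\cI(\cG_N)=U(R_r)$.

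(i) The symbols $\hat R(r\xi)$ are bounded and tend to $A:W(\xi)A$. By \eqref{eq:U}, the mean tends to $\cE(A\chi_\Omega)$, and the variance is $O(N^{-1}+N^{-2}r^{-3})=o(1)$.

(ii) Put $\varepsilon=N^{-2/3}$, $\theta_N=r/\varepsilon$ and $Z_{ij}=(x_i-x_j)/\varepsilon$. Then $\cI(\cG_N)=\sum_{i<j}R_{\theta_N}(Z_{ij})$. From \eqref{eq:double} we obtain
\begin{equation}\label{eq:far}
|R_s(z)-K(z)|\lesssim s|z|^{-4}\qquad\text{for }|z|\ge4s .
\end{equation}
Fix $T>4\sup_N\theta_N$, and split the sum at $|Z_{ij}|=T$.

The far part is $U(k)$ with $k=R_r\chi_{\{|z|\ge T\varepsilon\}}$. By \eqref{eq:far}, $k$ differs from $K\chi_{\{|z|\ge T\varepsilon\}}$ by $O(1/T)$ in $L^1$, and $\|k\|_2^2\lesssim N^2T^{-3}$. Truncated singular integrals converge in $L^2$ to the principal value \cite[Ch.~II]{Stein}. By \eqref{eq:M} and \eqref{eq:U}, the far part has variance $O(N^{-1}+T^{-3})$ and mean
\[
\cE(A\chi_\Omega)-\tfrac12A:\langle W\rangle A+O(1/T)+o(1).
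\]

For the near part, let $V=-V$ be a bounded Borel set. The expected number of pairs with $Z_{ij}\in V$ tends to $|V|/2$, and $\mathbb P(Z_{12},Z_{13}\in V)=O(N^{-4})$. By the theorem quoted above, the probability that there is no such pair tends to $e^{-|V|/2}$. Convergence of means and void probabilities implies convergence in law to a simple point process \cite[Ch.~16]{Kal}. Thus the points $Z_{ij}$, taken modulo sign, converge in law to $\Pi$ modulo sign. The even functions $R_{\theta_N}$ converge to $R_\theta$ locally uniformly outside a closed null set. The near part therefore converges in law to $\sum_{z\in\Pi\cap B_T}R_\theta(z)$.

By \eqref{eq:far} and $\langle K\rangle=0$, the corresponding sum over $T\le|z|<T'$ has mean $O(1/T)$ and variance $O(T^{-3})$. So $Y_\theta$ exists, and letting $T\to\infty$ proves the convergence in law. By Lemma~\ref{lem:K} and \eqref{eq:far}, $R_\theta\neq0$ on a bounded set of positive measure. The sum over this set is not constant and is independent of the rest, so $Y_\theta$ is not constant.

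Finally, let $\theta=0$. We use polar coordinates $z=y^{-1/3}\omega$ and the formula
\[
\int_0^\infty\big(e^{iay}-1-iay\chi_{\{y<1\}}\big)y^{-2}\,dy=-\frac\pi2|a|-ia\log|a|+ic_0a,
\]
where $c_0$ is a real constant. Since $\langle K\rangle=0$, this gives
\[
\log\mathbb Ee^{isY_0}=\frac12\lim_{T\to\infty}\int_{B_T}(e^{isK}-1)\,dz=-\frac{\pi|s|}{12}\int_{\Sp}|K|-\frac{is}6\int_{\Sp}K\log|K| .
\]
This is a Cauchy law with the stated scale.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:planar}
Let $S\subset\R^2$ be a square or a disc, let $b\in\R^3$, and put $P^a=b\otimes e_3\,\mathcal H^2|_{S\times\{a\}}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $t\,\cE(\Phi_t*P^0)\to0$ as $t\to0$.
\item Let $L>0$, $s=L/N$, $G=s\sum_{j=1}^NP^{(j-1/2)s}$ and $\beta=b\otimes e_3\,\chi_{S\times(0,L)}$. Then $\cE(\Phi_{s/2}*G-\beta)\to0$ as $N\to\infty$.
\item If $S$ is a disc and $b=e_3$, then $\cE(\Phi_t*P^0)\to\infty$ as $t\to0$, while $\cE(\Phi_t*(P^0-P^{2t}))$ stays bounded.
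\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi=(\xi',\xi_3)$ and $p(\xi)=(b\otimes e_3):W(\xi)(b\otimes e_3)$. The choice $a=-b\xi_3/|\xi|^2$ in \eqref{eq:W} shows that
\begin{equation}\label{eq:p}
p(\xi)\lesssim|\xi'|^2/|\xi|^2 .
\end{equation}

(a) Substituting $\xi_3=y/t$ gives
\[
2t\,\cE(\Phi_t*P^0)=\iint\hat\Phi(t\xi',y)^2\,p(t\xi',y)\,|\hat\chi_S(\xi')|^2\,dy\,d\xi' .
\]
This tends to zero by \eqref{eq:p} and dominated convergence.

(b) We have $G-\beta=b\otimes e_3\,\chi_S(x')f'(x_3)$, where $f$ is a sawtooth function supported in $[0,L]$ with $|f|\le s/2$. By \eqref{eq:p},
\[
\cE\big(\Phi_{s/2}*(G-\beta)\big)\lesssim\int\hat\Phi(s\xi/2)^2|\xi'|^2|\hat\chi_S(\xi')|^2|\hat f(\xi_3)|^2\,d\xi
\lesssim\int\frac{s^2|\xi'|^2}{(1+s|\xi'|)^2}|\hat\chi_S(\xi')|^2\,d\xi' .
\]
This tends to zero by dominated convergence. It remains to note that $\Phi_{s/2}*\beta\to\beta$ in $L^2$.

(c) For $b=e_3$, the function $p$ vanishes only on the $\xi_3$-axis. Hence $p\gtrsim1$ on $\{|\xi_3|\le|\xi'|\}$, and Fatou's lemma gives
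\[
\liminf_{t\to0}\cE(\Phi_t*P^0)\gtrsim\int|\xi'||\hat\chi_S(\xi')|^2\,d\xi'=\infty,
\]
because $\chi_S\notin H^{1/2}(\R^2)$. For a disc, $|\hat\chi_S(\xi')|\lesssim|\xi'|^{-3/2}$. Using \eqref{eq:p} and $|1-e^{-4\pi it\xi_3}|\le4\pi t|\xi|$, we obtain
\[
\cE\big(\Phi_t*(P^0-P^{2t})\big)\lesssim t^2\int\hat\Phi(t\xi)^2|\xi'|^{-1}\,d\xi=\int\hat\Phi(\xi)^2|\xi'|^{-1}\,d\xi<\infty .\qedhere
\]
\end{proof}

\end{document}
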